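\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\Sc}{\mathbb S^1}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Isch}{I_{\operatorname{Sch}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M_\kappa}
\DeclareMathOperator{\Ep}{Ep}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Lip}{Lip}

\title{Horoball truncations and the Schwarzian action\\ of rough and random circle maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
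Vargas Pallete, Wang and Wolfram proved that the Schwarzian action of a $C^3$ circle diffeomorphism is the signed length of its Epstein curve, and minus the signed area that the curve encloses. We remove the regularity assumption by working with the complement of Epstein's horoballs. For every circle homeomorphism, the renormalized area deficit of this set increases to the Schwarzian action, whether finite or infinite. As a consequence, we obtain the optimal lower bound for the action in terms of the Lipschitz constant modulo M\"obius maps.

We also prove the area and length identities, in relative form, for every $C^1$ diffeomorphism. This covers the samples of Schwarzian field theory, and identifies the Radon--Nikodym derivatives that characterize the theory with exponentials of hyperbolic area differences. For these samples we find almost sure expansions of the area and the length with errors tending to zero, and we show that no counterterm turns the relative identity into an absolute one.
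\end{abstract}

\tableofcontents

\section{Introduction}

Let $\D$ be the unit disk with its complete metric of curvature $-1$, and let $\Sc=\partial\D$. All circle homeomorphisms in this paper preserve orientation. The \emph{Schwarzian action} of $\varphi\in\Diff^3(\Sc)$ is
\[
\Isch(\varphi)=\int_0^{2\pi}T_\varphi\,\dd\theta,\qquad T_\varphi(\theta):=e^{2i\theta}\mathcal S[\varphi](e^{i\theta}),
\]
where $\mathcal S$ is the Schwarzian derivative. In terms of $\xi(y)=\log|\varphi'(e^{iy})|$, it reads
\begin{equation}\label{eq:action}
\Isch(\varphi)=\frac12\int_0^{2\pi}\big(\xi'^2+1-e^{2\xi}\big)\,\dd y .
\end{equation}
We take \eqref{eq:action} as the definition when $\varphi\in\Diff^1(\Sc)$ and $\xi$ is in the Sobolev space $H^1$, and set $\Isch(\varphi)=+\infty$ for all other homeomorphisms. On $\Diff^1(\Sc)$ this is, up to normalization, the large deviation rate function of Schwarzian field theory \cite{Losev}.

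Epstein's construction \cite{Epstein} attaches to the metric $h=\varphi_*\dd\theta$ one horocycle at each point of $\Sc$. Their envelope is the Epstein curve $\Ep_h$. The main theorem of Vargas Pallete, Wang and Wolfram \cite[Thm.~1.1]{VWW} states that its signed length and signed enclosed area satisfy
\begin{equation}\label{eq:VWW}
\Isch(\varphi)=L(\Ep_h)=-A(\Ep_h)\qquad\text{for }\varphi\in\Diff^3(\Sc).
\end{equation}
They also treat $C^1$ piecewise M\"obius maps. Their motivation is the duality between Jackiw--Teitelboim (JT) gravity and Schwarzian field theory. However, the samples of that theory are only $C^{3/2-}$, so the action is infinite and the envelope does not exist. They leave the regularization needed in this setting to later work \cite[Sec.~1.4]{VWW}.

In this paper, we use a single M\"obius invariant regularization to extend \eqref{eq:VWW}:
\begin{enumerate}
\item to all circle homeomorphisms for the area, and to all those of finite action for the length;
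\item in relative form, for both area and length, to all $C^1$ diffeomorphisms;
\item to Schwarzian field theory, where we also compute the divergences.
\end{enumerate}

\subsection{Relation to horoball truncations}

Let $\nu_x$ be the visual measure on $\Sc$ seen from $x\in\D$, with total mass $2\pi$. For a circle homeomorphism $\varphi$ and $t\ge0$, define the \emph{horoball truncation}
\[
K_t(\varphi):=\{x\in\D:\ \nu_x\le e^t\varphi_*\dd\theta\ \text{ as measures}\}.
\]
This set is compact, and $K_t(\alpha\circ\varphi)=\alpha(K_t(\varphi))$ for $\alpha\in\PSU(1,1)$. When $\varphi\in\Diff^1(\Sc)$, it is what remains of $\D$ after deleting the open horoballs that Epstein associates with $e^th$, and for large $t$ its boundary is a Lipschitz Jordan curve. Using the ordinary, unsigned, hyperbolic area and length, we set
\[
\cA_t(\varphi):=e^t\big(A(K_t)-2\pi(\cosh t-1)\big),\qquad
\cL_t(\varphi):=e^t\big(L(\partial K_t)-2\pi\sinh t\big).
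\]
If $\varphi\in\Diff^3(\Sc)$, then $\cA_t(\varphi)=A(\Ep_h)$ and $\cL_t(\varphi)=L(\Ep_h)$ for all large $t$ (Lemma~\ref{lem:coordinates}). Thus \eqref{eq:VWW} is the $C^3$ case of our first result.

\begin{thm}[See Proposition~\ref{prop:monotone} and Theorem~\ref{thm:absolute}]\label{thm:intro_absolute}
For every circle homeomorphism $\varphi$, the function $t\mapsto-\cA_t(\varphi)$ is non-decreasing on $[0,\infty)$, and
\[
\Isch(\varphi)=-\lim_{t\to\infty}\cA_t(\varphi)\in[0,\infty].
\]
In particular, the limit is finite if and only if $\varphi\in\Diff^1(\Sc)$ and $\log|\varphi'|\in H^1$. In that case we also have $\Isch(\varphi)=\lim_{t\to\infty}\cL_t(\varphi)$.
\end{thm}

It is known that $\Isch\ge0$, with equality only for M\"obius maps \cite{Losev,VWW}. Monotonicity gives a sharp quantitative version. Let
\[
\Lambda(\varphi):=\inf_{\alpha\in\PSU(1,1)}\Lip(\alpha\circ\varphi)\in[1,\infty],
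\]
where Lipschitz constants refer to arc-length on $\Sc$.

\begin{cor}[See Corollary~\ref{cor:bonnesen}]\label{cor:intro_bonnesen}
Every circle homeomorphism satisfies $\Isch(\varphi)\ge\pi(\Lambda(\varphi)-1)^2$. Equality is attained for each value of $\Lambda$.
\end{cor}

Differences of actions can make sense when the actions are infinite. For $\varphi\in\Diff^1(\Sc)$, written $\varphi(e^{iy})=e^{if(y)}$, and $\psi\in\Diff^3(\Sc)$, put
\[
\Delta_\psi(\varphi):=\int_0^{2\pi}T_\psi(f(y))\,f'(y)^2\,\dd y .
\]
For $\varphi$ of class $C^3$, the chain rule gives $\Delta_\psi(\varphi)=\Isch(\psi\circ\varphi)-\Isch(\varphi)$.

\begin{thm}[See Theorem~\ref{thm:relative}]\label{thm:intro_relative}
For every $\varphi\in\Diff^1(\Sc)$ and $\psi\in\Diff^3(\Sc)$,
\[
\Delta_\psi(\varphi)=\lim_{t\to\infty}\big(\cL_t(\psi\circ\varphi)-\cL_t(\varphi)\big)
=-\lim_{t\to\infty}\big(\cA_t(\psi\circ\varphi)-\cA_t(\varphi)\big).
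\]
\end{thm}

No modulus of continuity is imposed on $\varphi'$. The case $\varphi=\mathrm{Id}$ is again \eqref{eq:VWW}.

\subsection{Relation to Schwarzian field theory}

For $\kappa>0$, let $\cM$ be the Schwarzian measure on $\Diff^1(\Sc)$, whose formal density is proportional to $\exp(-\Isch/\kappa)$. It was constructed by Bauerschmidt, Losev and Wildemann \cite{BLW}, following \cite{BS}. They characterized it by a change of variables formula, which we recall in Theorem~\ref{thm:BLW}. Substituting Theorem~\ref{thm:intro_relative} in that formula gives a characterization by hyperbolic area.

\begin{cor}\label{cor:gibbs}
Up to a constant factor, $\cM$ is the only $\PSU(1,1)$-invariant Borel measure on $\Diff^1(\Sc)$ with a finite quotient such that, for all $\psi\in\Diff^3(\Sc)$,
\[
\frac{\dd\cM(\psi\circ\varphi)}{\dd\cM(\varphi)}
=\lim_{t\to\infty}\exp\Big(\frac{e^t}{\kappa}\big[A(K_t(\psi\circ\varphi))-A(K_t(\varphi))\big]\Big).
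\]
\end{cor}

On hyperbolic disks with constant boundary dilaton $\Phi_b$, the JT action is $-\Phi_b/2\pi$ times the area, up to an additive constant \cite[Sec.~1.4]{VWW}. The right-hand side above is therefore a limit of ratios of JT weights of embedded disks, with $\Phi_b=2\pi e^t/\kappa$. We also determine the size of these random disks.

\begin{thm}[See Theorem~\ref{thm:random}]\label{thm:intro_random}
Let $W$ be a standard two-sided Brownian motion, and set
\[
c_\kappa:=\pi(2\kappa^2)^{1/3}\;\mathbb E\max_{v\in\R}\big(W(v)-v^2/2\big).
\]
For $\cM$-almost every $\varphi$ and every $\delta>0$, as $t\to\infty$,
\begin{align*}
A(K_t(\varphi))&=\pi e^t-c_\kappa e^{t/3}-2\pi+O\big(e^{-(1/3-\delta)t}\big),\\
L(\partial K_t(\varphi))&=\pi e^t-\tfrac13c_\kappa e^{t/3}+O\big(e^{-(1/3-\delta)t}\big).
\end{align*}
\end{thm}

The expectation in $c_\kappa$ has been computed in terms of Airy functions \cite{Groeneboom,JLM}. The theorem gives $\cL_t\to-\infty$ almost everywhere, so the finiteness assumption in the last part of Theorem~\ref{thm:intro_absolute} cannot be dropped. The next result explains why the identity takes a relative form in the random setting.

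\begin{prop}[See Proposition~\ref{prop:nogo}]
For any deterministic sequences $t_n\to\infty$ and $c_n\in\R$, the set of $\varphi$ for which $\cA_{t_n}(\varphi)-c_n$ has a finite limit is $\cM$-null.
\end{prop}

\subsection{Comments and related work}

That the Schwarzian action arises from the area of a cut-off hyperbolic disk is an idea from physics, see \cite{MSY}. Its formulation through horocycles is due to \cite{VWW}, and we use the formulas of that paper for smooth Epstein curves. One dimension higher, the identity between Loewner energy and renormalized volume \cite{BBVW} was recently extended to all curves of finite energy by Martino \cite{Martino}, through a continuity argument. Bridgeman and Bromberg \cite[App.~A]{BB} define the $W$-volume for non-smooth metrics coming from convex sets. Our sets $K_t$ are in general neither convex nor equidistant from each other, which is why $\cA_t$ is monotone rather than constant.

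The proof of monotonicity adapts the classical method of inner parallel sets \cite{Fiala,Nagy,Hartman}, and Corollary~\ref{cor:intro_bonnesen} is a version at infinity of Bonnesen's inradius inequality \cite{Osserman}. Near $\Sc$, the curve $\partial K_t$ is described by a Hopf--Lax formula, and its length by a double envelope of the kind used in \cite{LL}. This is how Brownian motion with parabolic drift enters Theorem~\ref{thm:intro_random}.

Corollary~\ref{cor:gibbs} relies on the existence and uniqueness theorem of \cite{BLW}. It is not an independent construction of the JT path integral. For flat JT gravity at finite cutoff, such a construction is given by Ang \cite{Ang}.

\section{Preliminaries}

This section fixes notation and states the results that we use from \cite{VWW} and \cite{BLW}. We identify functions on $\Sc$ with $2\pi$-periodic functions, and integrals without limits are over one period. Throughout, $\eps:=e^{-t}$. Error terms are uniform in the angular variables, and may depend on $\varphi$ and $\psi$.

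\subsection{Horocycles in polar coordinates}

We have $\nu_x=P(x,e^{i\theta})\,\dd\theta$, where $P(x,z)=(1-|x|^2)/|z-x|^2$ satisfies
\begin{equation}\label{eq:natural}
P(\alpha(x),\alpha(z))\,|\alpha'(z)|=P(x,z),\qquad\alpha\in\PSU(1,1).
\end{equation}
The level sets of $\log P(\cdot,z)$ are the horocycles based at $z$. Its gradient is the unit vector field pointing to $z$, whose time $s$ flow multiplies lengths along these horocycles by $e^{-s}$. In the polar coordinates $x(r,\theta)=\tanh(r/2)e^{i\theta}$, the metric is $\dd r^2+\sinh^2r\,\dd\theta^2$, and
\begin{equation}\label{eq:E}
\log P\big(x(r,\theta),e^{i(\theta+s)}\big)=r-E(r,s),\qquad
E(r,s):=\log\Big(\cos^2\frac s2+e^{2r}\sin^2\frac s2\Big).
\end{equation}

\begin{lem}\label{lem:E}
For $r\ge0$ and $|s|\le\pi$, we have $E\ge2rs^2/\pi^2$ and $0\le\partial_rE\le\min(2,e^{2r}s^2/2)$. Moreover, let $\omega$ be a bounded function with $\omega(s)\to0$ as $s\to0$. If $E(r,s)\le\omega(|s|)+o(1)$ as $r\to\infty$, then $s=o(e^{-r})$.
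\end{lem}

\begin{proof}
Concavity of the logarithm gives $E\ge2r\sin^2(s/2)$, and the bounds on $\partial_rE$ follow by differentiating. In the last statement $E$ is bounded, so $s=O(e^{-r})$. Then $\omega(|s|)\to0$, hence $E\to0$ and $e^rs\to0$.
\end{proof}

\subsection{Epstein curves}

Let $\psi\in\Diff^3(\Sc)$ and $h=\psi_*\dd\theta$. Let $\alpha_\theta\in\PSU(1,1)$ have the same $2$-jet as $\psi$ at $e^{i\theta}$. The Epstein map is natural under $\PSU(1,1)$ and depends only on the $1$-jet of the metric, so
\[
\Psi(r,\theta):=\Ep_{e^rh}(\psi(e^{i\theta}))=\alpha_\theta(x(r,\theta)).
\]

\begin{thm}[{See \cite[Thm.~1.1, Lem.~1.2, Sec.~3]{VWW}}]\label{thm:VWW}
The map $\Psi$ is $C^1$. The curves $\Psi(\cdot,\theta)$ are unit speed geodesics, orthogonal to the curves $\Psi(r,\cdot)$. The curve $\Psi(r,\cdot)$ has signed arc-length $(\sinh r+e^{-r}T_\psi)\,\dd\theta$ and encloses the signed area $2\pi(\cosh r-1)-e^{-r}\Isch(\psi)$. For large $r$ it is a Jordan curve, and these are its ordinary arc-length and enclosed area.
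\end{thm}

\subsection{Schwarzian measure}

Take a Brownian bridge on $[0,2\pi]$ with variance parameter $\kappa$. Let $\xi$ be its periodic extension, shifted by a constant so that $\int e^\xi=2\pi$. Let $f'=e^\xi$, with $f(0)$ independent and uniform, and let $\varphi(e^{iy})=e^{if(y)}$. The measure $\cM$ is the law of $\varphi$ weighted by $\exp(\frac1{2\kappa}\int f'^2)$. It is a locally finite Borel measure on the Polish space $\Diff^1(\Sc)$. The parameter of \cite{BLW} is $\sigma^2=2\pi\kappa$.

\begin{thm}[{See \cite[Thm.~1 and Sec.~1.3]{BLW}}]\label{thm:BLW}
For all Borel sets $S$ and all $\psi\in\Diff^3(\Sc)$,
\[
\cM(\psi\circ S)=\int_Se^{-\Delta_\psi/\kappa}\,\dd\cM .
\]
Up to a constant factor, $\cM$ is the unique $\PSU(1,1)$-invariant Borel measure on $\Diff^1(\Sc)$ with this property whose quotient by $\PSU(1,1)$ is a finite Borel measure.
\end{thm}

\section{Horoball truncations}

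For a fixed homeomorphism $\varphi$, we abbreviate
\[
h=\varphi_*\dd\theta,\qquad A(t)=A(K_t),\qquad L(t)=L(\partial K_t),\qquad a(t)=-\cA_t(\varphi).
\]

\subsection{Truncations from circle homeomorphisms}

If $\alpha\in\PSU(1,1)$ sends $x$ to $0$, then $\nu_x=\alpha^*\dd\theta$. Testing on arcs, we get
\begin{equation}\label{eq:lip}
x\in K_t\iff\Lip(\alpha\circ\varphi)\le e^t .
\end{equation}
Hence, if $\varphi$ is not Lipschitz, all $K_t$ are empty and $a(t)=\pi(e^t-1)^2$ increases to $+\infty=\Isch(\varphi)$. Theorem~\ref{thm:intro_absolute} and the inequality in Corollary~\ref{cor:intro_bonnesen} hold in this case. \emph{From now on we assume that $\varphi$ is Lipschitz.} Define
\[
p(\theta):=\lim_{\delta\to0}\ \sup\Big\{\frac{|J|}{h(J)}:\ J\subset(\theta-\delta,\theta+\delta)\text{ an arc}\Big\},\qquad\rho:=1/p .
\]
The function $p\ge0$ is bounded and upper semicontinuous, and we let $M=\max p$. By Lebesgue's differentiation theorem, $\rho\,\dd\theta\le h$. In particular $\int\rho\le2\pi$. If $h=\dd\theta/\tilde p$ with $\tilde p\ge0$ continuous, then $p=\tilde p$ everywhere. For $\varphi\in\Diff^1(\Sc)$ this gives $p\circ f=f'$, and if the action is finite, \eqref{eq:action} becomes
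\begin{equation}\label{eq:action_p}
\Isch(\varphi)=\pi+\frac12\int\Big(\frac{p'^2}p-p\Big)\dd\theta .
\end{equation}
Finally, set
\[
b_\theta(x):=\log\big(p(\theta)P(x,e^{i\theta})\big),\qquad u=u_\varphi:=\max_\theta b_\theta .
\]

\begin{lem}\label{lem:basic}
We have $K_t=\{u\le t\}$. The function $u$ is $1$-Lipschitz and proper, with minimum $t_0:=\log\Lambda(\varphi)$. The function $A$ is continuous and vanishes on $[0,t_0]$.
\end{lem}

\begin{proof}
Let $g>0$ be continuous. If $g\,\dd\theta\le h$, then $|J|/h(J)\le1/\min_Jg$ for all arcs, so $gp\le1$. Conversely, $gp\le1$ gives $g\,\dd\theta\le\rho\,\dd\theta\le h$. Taking $g=e^{-t}P(x,\cdot)$ proves the first claim.

The function $u$ is a maximum of $1$-Lipschitz functions. It is proper because $\nu_x\to2\pi\delta_z$ as $x\to z\in\Sc$, while $h$ has no atoms. Its minimum is given by \eqref{eq:lip}. Where $u$ is differentiable, $\nabla u=\nabla b_\theta$ for any maximizing $\theta$, so $|\nabla u|=1$ almost everywhere. The level sets of $u$ therefore have zero area, which gives the last claim.
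\end{proof}

For $t\ge\log M=u(0)$, define
\[
r_t(\theta):=\max\{r\ge0:\ x(r,\theta)\in K_t\},\qquad R_t:=e^{r_t-t}.
\]
Since $r+\log p(\theta)\le u(x(r,\theta))\le r+\log M$, we have $1/M\le R_t\le\rho$. The bound $A(t)\le\int(\cosh r_t-1)\,\dd\theta$ can be rewritten as
\begin{equation}\label{eq:polar}
a(t)\ge\frac1{2\eps^2}\Big(2\pi-\int R_t\,\dd\theta\Big)+\pi-\frac12\int\frac{\dd\theta}{R_t},
\end{equation}
with equality if $K_t$ is star-shaped about $0$.

\subsection{Monotonicity of the renormalized area}\label{sec:polygons}

We first approximate $K_t$ by horocyclic polygons. Choose distinct angles $\theta_j$ with $p(\theta_j)>0$ such that the points $(\theta_j,p(\theta_j))$ are dense in the graph of $p$ over $\{p>0\}$. Then $u_n:=\max_{j\le n}b_{\theta_j}$ increases to $u$, locally uniformly by Dini's theorem. Fix $t_1>t_0$ and a closed disk $D_1\subset\D$ centered at $0$ whose interior contains $K_{t_1}$. Take $n$ so large that $u_n>t_1$ on $\partial D_1$. For $t_0<t<t_1$, the sets
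\[
K^n_t:=\{x\in D_1:\ u_n(x)\le t\}
\]
are nonempty, avoid $\partial D_1$, and decrease to $K_t$. Let $A_n(t)$ be the area of $K^n_t$ and $L_n(t)$ the length of $\partial K^n_t=D_1\cap\{u_n=t\}$. By the coarea formula, $A_n$ is absolutely continuous and $A_n'=L_n$ almost everywhere.

Two of the horocycles $\{b_{\theta_j}=t\}$ are tangent for only one value of $t$. Three of them have a common point for at most one value of $t$, because in the hyperboloid model the $e^{-b_{\theta_j}}$ are linear forms, any three of which are independent. Call $t$ \emph{regular} if it is none of these finitely many values, for indices up to $n$.

For regular $t$, the set $K^n_t$ is a compact surface with corners, bounded by horocyclic arcs. Its complement is a union of $\D\setminus D_1$ and horoballs, hence is connected. So $K^n_t$ consists of $N\ge1$ closed topological disks. The edges have geodesic curvature $-1$. The exterior angle $\beta_i\in(0,\pi)$ at a corner $x_i$ is the angle between the gradients of the two functions $b_{\theta_j}$ that equal $t$ there. By the Gauss--Bonnet theorem,
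\begin{equation}\label{eq:GB}
\sum_i\beta_i=A_n+L_n+2\pi N .
\end{equation}

\begin{prop}\label{prop:monotone}
On $(t_0,\infty)$, $a$ is a concave function of $\tau=e^{2t}$. On $[0,t_0]$ it equals $\pi(e^t-1)^2$. It is non-decreasing on $[0,\infty)$.
\end{prop}

\begin{proof}
Move a point of $D_1\cap\{u_n=b_{\theta_j}=t\}$ a distance $s<t_1-t$ towards $e^{i\theta_j}$. Since $u_n$ is $1$-Lipschitz, the point arrives in $\{u_n=b_{\theta_j}=t+s\}$, without crossing $\partial D_1$. Thus $L_n(t+s)\ge e^{-s}L_n(t)$, and $e^tL_n$ is non-decreasing.

Near a regular value, $L_n$ is smooth. As $t$ grows, each edge moves at unit normal speed and contracts at rate $1$. At the corner $x_i$, each of the two edges is also prolonged at rate $(1-\cos\beta_i)/\sin\beta_i=\tan(\beta_i/2)$. With \eqref{eq:GB}, this gives
\[
(e^tL_n)'=e^t\sum_i2\tan(\beta_i/2)\ge e^t(A_n+L_n+2\pi).
\]
Because $e^tL_n$ is non-decreasing, the inequality holds in the sense of distributions on $(t_0,t_1)$. That is, $A_n''\ge A_n+2\pi$. Letting $n\to\infty$ and then $t_1\to\infty$, we obtain $A''\ge A+2\pi$ on $(t_0,\infty)$. Therefore
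\[
4\tau^2\partial_\tau^2a=a''-2a'=-e^t(A''-A-2\pi)\le0 .
\]
By \eqref{eq:polar}, $a\ge\pi-\pi M$ for large $t$. A concave function that is bounded below near $+\infty$ is non-decreasing. Lemma~\ref{lem:basic} gives the formula on $[0,t_0]$ and the continuity at $t_0$.
\end{proof}

\subsection{Truncations from $C^1$ diffeomorphisms}

Let $\varphi\in\Diff^1(\Sc)$. Then $q:=\log p$ is continuous, and we denote its modulus of continuity by $\omega$. By \eqref{eq:E},
\begin{equation}\label{eq:hopflax}
u(x(r,\theta))=r+\max_{|s|\le\pi}\big[q(\theta+s)-E(r,s)\big].
\end{equation}

\begin{lem}\label{lem:graph}
There is $r_0$ such that $r\mapsto u(x(r,\theta))$ increases at rate at least $1/2$ on $[r_0,\infty)$. For all large $t$, we have $K_t=\{r\le r_t(\theta)\}$, the function $r_t$ is Lipschitz, and $A'(t)=L(t)$. Moreover, $r_t=t-q+o(1)$ as $t\to\infty$.
\end{lem}

\begin{proof}
Comparing with $s=0$, a maximizer in \eqref{eq:hopflax} satisfies $E(r,s)\le\omega(|s|)$. By Lemma~\ref{lem:E}, $s=o(e^{-r})$. Hence $u=r+q(\theta)+o(1)$, and there is $r_0$ such that
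\begin{equation}\label{eq:slope}
\partial_rb_\zeta(x)\ge1/2\quad\text{whenever }x=x(r,\theta),\ r\ge r_0\text{ and }b_\zeta(x)=u(x).
\end{equation}
This proves the first claim and the asymptotics of $r_t$. For $t>t_*:=\max_{r\le r_0}u$, it follows that $K_t=\{r\le r_t(\theta)\}$ and that $\{u=t\}$ is the graph of $r_t$. It also follows that $r_t(\theta)$ is Lipschitz in $\theta$ and $2$-Lipschitz in $t$.

Fix $t>t_*$ and an angle $\theta$ at which $r_t$ is differentiable, and let $x=x(r_t(\theta),\theta)$. If $b_\zeta(x)=u(x)$, then the restriction of $b_\zeta$ to $\partial K_t$ is maximal at $x$. By \eqref{eq:slope}, $\nabla b_\zeta(x)$ is the outer unit normal. So $\zeta$ is unique, and $u$ is differentiable at $x$ with this gradient. Consequently
\[
\partial_tr_t(\theta)=\frac1{\partial_ru(x)}=\Big(1+\frac{(\partial_\theta r_t)^2}{\sinh^2r_t}\Big)^{1/2}.
\]
Differentiating $A(t)=\int(\cosh r_t-1)\,\dd\theta$ by dominated convergence gives $A'(t)=L(t)$.
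\end{proof}

For large $t$, we thus have
\begin{equation}\label{eq:derivative}
\cL_t=a-a',\qquad a'=2\pi e^{2t}-e^t(L+A+2\pi).
\end{equation}
The next lemma expresses the length without differentiating $r_t$.

\begin{lem}\label{lem:visual}
Let $\hat P^\varphi_t(z):=\max_{x\in K_t(\varphi)}P(x,z)$. For all large $t$,
\[
L(t)+A(t)+2\pi=\int\hat P^\varphi_t\,\dd\theta .
\]
\end{lem}

\begin{proof}
We use the polygons of Section~\ref{sec:polygons}, with $t_*<t<t_1$. The function $b_\zeta(x)$ and its gradient are continuous in $(\zeta,x)$, and $u_n\to u$ uniformly on $D_1$. By \eqref{eq:slope} and compactness, for large $n$ every $b_{\theta_j}$ that realizes $u_n$ at a point of $D_1\cap\{r\ge r_0\}$ has radial derivative at least $1/4$ there. Then $K^n_t$ is star-shaped, so $N=1$ in \eqref{eq:GB}.

Let $t$ be regular. Carry the outer unit normal counterclockwise around $\partial K^n_t$, turning it through the angle $\beta_i$ at each corner $x_i$, and follow the endpoint of the geodesic ray that it generates. Along an edge, this endpoint rests at the base point of the horocycle. At $x_i$ it sweeps counterclockwise an arc $J_i$ with $\nu_{x_i}(J_i)=\beta_i$. The endpoint map $T^1\D\to\Sc$ is homotopic to the Euclidean direction map, since the two agree on the fiber over $0$. By Hopf's Umlaufsatz the endpoint winds exactly once, so the arcs $J_i$ tile $\Sc$.

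Let $z$ be an interior point of $J_i$, different from $e^{i\theta_1},\dots,e^{i\theta_n}$. At a point where $P(\cdot,z)$ is maximal on $K^n_t$, the direction of $z$ lies in the outer normal cone. This point must be a corner whose arc contains $z$, so it is $x_i$. Hence \eqref{eq:GB} gives
\[
e^{-t}\big(e^t(A_n+2\pi)\big)'=\sum_i\nu_{x_i}(J_i)=\int\max_{x\in K^n_t}P(x,e^{i\theta})\,\dd\theta .
\]
We multiply by $e^t$, integrate in $t$, and let $n\to\infty$. The maxima decrease to $\hat P^\varphi_t$, which is continuous in $t$ by Lemma~\ref{lem:graph}. Differentiating the limit proves the claim.
\end{proof}

\section{Schwarzian action as area and length}

\subsection{The relative identity}

Fix $\psi\in\Diff^3(\Sc)$ and let $\Psi$ be as in Theorem~\ref{thm:VWW}. We compare $K_t(\varphi)$ in polar coordinates with $K_t(\psi\circ\varphi)$ in the coordinates $\Psi$.

\begin{lem}\label{lem:coordinates}
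Uniformly in $r\ge0$ and $|s|\le\pi$, with $z=e^{i(\theta+s)}$,
\begin{equation}\label{eq:osculate}
\log\big(P(\Psi(r,\theta),\psi(z))\,|\psi'(z)|\big)=r-E(r,s)+O(s^2).
\end{equation}
There is $r_1$ such that, for $r\ge r_1$, the map $\Psi(r,\cdot)$ is a bijection onto $\{u_\psi=r\}=\partial K_r(\psi)$. In particular, for large $t$, the quantities $\cL_t(\psi)$ and $\cA_t(\psi)$ are the signed length and area of $\Ep_{\psi_*\dd\theta}$, namely $\Isch(\psi)$ and $-\Isch(\psi)$.
\end{lem}

\begin{proof}
Write $\alpha_\theta^{-1}\circ\psi(e^{i(\theta+s)})=e^{i(\theta+\gamma(s))}$, with $\gamma(0)=0$. As $\theta$ varies, the maps $\gamma$ form a compact family of lifts of $C^3$ diffeomorphisms, with $\gamma'(0)=1$ and $\gamma''(0)=0$. So, for $|s|\le\pi$,
\[
\log\gamma'(s)=O(s^2),\qquad\log\frac{\sin^2(\gamma(s)/2)}{\sin^2(s/2)}=O(s^2).
\]
By \eqref{eq:natural}, the left-hand side of \eqref{eq:osculate} is $r-E(r,\gamma(s))+\log\gamma'(s)$. Since $e^{E(r,s)}=1+(e^{2r}-1)\sin^2(s/2)$, we have $E(r,\gamma(s))=E(r,s)+O(s^2)$. This proves \eqref{eq:osculate}.

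For any $\varphi\in\Diff^1(\Sc)$, the function $p$ of $\psi\circ\varphi$ takes at $\psi(z)$ the value $|\psi'(z)|e^{q(\theta+s)}$, where $q$ refers to $\varphi$. Therefore
\begin{equation}\label{eq:hopflax2}
u_{\psi\circ\varphi}(\Psi(r,\theta))=r+\max_{|s|\le\pi}\big[q(\theta+s)-E(r,s)+O(s^2)\big].
\end{equation}
Take $\varphi=\mathrm{Id}$, so that $q=0$. Since $E\ge2rs^2/\pi^2$, for large $r$ the maximum is attained only at $s=0$. Thus $u_\psi(\Psi(r,\theta))=r$, and the point $\Psi(r,\theta)$ determines $\theta$. By Lemma~\ref{lem:graph}, $\{u_\psi=r\}$ is a Jordan curve, and a continuous injection of a circle into it is onto. The last statement follows from Theorem~\ref{thm:VWW}.
\end{proof}

\begin{thm}\label{thm:relative}
Let $\varphi\in\Diff^1(\Sc)$ and $\psi\in\Diff^3(\Sc)$. As $t\to\infty$,
\begin{align*}
A(K_t(\psi\circ\varphi))&=A(K_t(\varphi))-\eps\Delta_\psi(\varphi)+o(\eps),\\
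L(\partial K_t(\psi\circ\varphi))&=L(\partial K_t(\varphi))+\eps\Delta_\psi(\varphi)+o(\eps).
\end{align*}
\end{thm}

\begin{proof}
The functions $p,q,r_t$ refer to $\varphi$. By Lemma~\ref{lem:E}, the maximizers in both \eqref{eq:hopflax} and \eqref{eq:hopflax2} are $o(e^{-r})$. Hence
\[
u_{\psi\circ\varphi}(\Psi(r,\theta))=u_\varphi(x(r,\theta))+o(e^{-2r}).
\]
For large $t$ we have $u_{\psi\circ\varphi}<t$ on $K_{r_1}(\psi)$. By the slope bound in Lemma~\ref{lem:graph}, there is $d_t=o(\eps^2)$ such that
\begin{equation}\label{eq:sandwich}
u_{\psi\circ\varphi}(\Psi(r,\theta))\ \begin{cases}<t&\text{if }r_1\le r<r_t(\theta)-d_t,\\ >t&\text{if }r>r_t(\theta)+d_t.\end{cases}
\end{equation}
After enlarging $r_1$, Theorem~\ref{thm:VWW} shows that the area element in the coordinates $\Psi$ is $(\sinh r+e^{-r}T_\psi)\,\dd r\,\dd\theta$. We integrate it from $r_1$ to $r_t\pm d_t$ and add the area of $K_{r_1}(\psi)$. This yields
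\[
A(K_t(\psi\circ\varphi))=\int\big(\cosh r_t-1-e^{-r_t}T_\psi\big)\,\dd\theta+o(\eps).
\]
Since $e^{-r_t}=\eps p+o(\eps)$ and $\int T_\psi\,p\,\dd\theta=\Delta_\psi(\varphi)$, the first formula follows.

For the second, fix $\zeta$ and let $F(s)=r_t(\zeta-s)-E(r_t(\zeta-s),s)$ for $|s|\le\pi$. The maxima in Lemma~\ref{lem:visual} are attained on the boundary, so
\begin{equation}\label{eq:Phat}
\log\hat P^\varphi_t(e^{i\zeta})=\max_sF(s).
\end{equation}
By \eqref{eq:sandwich}, the set $\{u_{\psi\circ\varphi}=t\}$ consists of points $\Psi(r,\theta)$ with $|r-r_t(\theta)|\le d_t$, at least one for each $\theta$. Using \eqref{eq:osculate} and $|\partial_r(r-E)|\le1$, we find a constant $C$ such that
\[
\max_s[F(s)-Cs^2]-d_t\le\log\big(\hat P^{\psi\circ\varphi}_t(\psi(e^{i\zeta}))\,|\psi'(e^{i\zeta})|\big)\le\max_s[F(s)+Cs^2]+d_t .
\]
Comparing with $s=0$, any maximizer of $F$ or of $F+Cs^2$ satisfies
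\[
E(r_t(\zeta-s),s)\le\omega(|s|)+Cs^2+o(1),
\]
and so is $o(\eps)$. Both bounds are therefore equal to \eqref{eq:Phat} up to $o(\eps^2)$. We exponentiate and integrate in $\zeta$. As $\hat P^\varphi_t=O(1/\eps)$, we obtain
\[
\int\hat P^{\psi\circ\varphi}_t\,\dd\theta=\int\hat P^\varphi_t\,\dd\theta+o(\eps).
\]
By Lemma~\ref{lem:visual}, the sum of length and area changes by $o(\eps)$. The second formula now follows from the first.
\end{proof}

\subsection{The identity for all homeomorphisms}

\begin{thm}\label{thm:absolute}
For every circle homeomorphism, $a(\infty):=\lim_{t\to\infty}a(t)$ equals $\Isch(\varphi)$. If this is finite, then $\cL_t(\varphi)\to\Isch(\varphi)$.
\end{thm}

\begin{proof}
\emph{Upper bound.} Suppose that $\Isch(\varphi)<\infty$. Choose smooth functions $p_n>0$ with $\int1/p_n=2\pi$ and $\log p_n\to\log p$ in $H^1$. They come from smooth diffeomorphisms $\varphi_n$, and $\Isch(\varphi_n)\to\Isch(\varphi)$ by \eqref{eq:action_p}. We have $|u_{\varphi_n}-u_\varphi|\le\|\log p_n-\log p\|_\infty$, so the continuity of $A$ gives $\cA_t(\varphi_n)\to\cA_t(\varphi)$. By Proposition~\ref{prop:monotone} and Lemma~\ref{lem:coordinates}, $-\cA_t(\varphi_n)\le\Isch(\varphi_n)$. Thus $a(\infty)\le\Isch(\varphi)$.

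\emph{Regularity.} Suppose now that $a(\infty)<\infty$. Recall that $1/M\le R_t\le\rho$ and $\int\rho\le2\pi$. Then \eqref{eq:polar} forces $\int\rho=2\pi$, so $h=\rho\,\dd\theta$. It also shows that the functions
\[
G_t:=(\rho-R_t)/\eps^2\ge0
\]
are bounded in $L^1$. The condition $x(r_t(\theta),\theta)\in K_t$ implies, for all $s\in\R$,
\[
\eps\,p(\theta+s)\le e^{-r_t(\theta)}\cos^2\frac s2+e^{r_t(\theta)}\sin^2\frac s2\le\frac{\eps}{R_t(\theta)}+\frac{\rho(\theta)s^2}{4\eps}.
\]
Put $s=\eps^2\lambda$. For all $\lambda\in\R$ and all $\theta$ with $\rho(\theta)<\infty$, we get
\begin{equation}\label{eq:quotient}
\frac{p(\theta+\eps^2\lambda)-p(\theta)}{\eps^2}\le\frac{G_t(\theta)}{R_t(\theta)\rho(\theta)}+\frac{\rho(\theta)\lambda^2}4 .
\end{equation}
Let $\lambda=\lambda(\theta)$ be smooth and periodic, and integrate \eqref{eq:quotient}. By a change of variables, the left-hand side tends to $-\int p\lambda'$. Since $R_t\rho\ge M^{-2}$, there is a constant $C$ independent of $\lambda$ with
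\[
-\int p\lambda'\le C+\frac14\int\rho\lambda^2 .
\]
Rescaling $\lambda$ gives $|\int p\lambda'|^2\le C\int\rho\lambda^2$. By the Riesz representation theorem, the distributional derivative of $p$ is $\rho$ times an element of $L^2(\rho\,\dd\theta)$, and hence lies in $L^1$. So $p$ agrees almost everywhere with an absolutely continuous function $\tilde p$. As $h=\dd\theta/\tilde p$, we have $p=\tilde p$ everywhere.

\emph{Lower bound.} We still assume $a(\infty)<\infty$. Since $R_t\to\rho$ in $L^1$, we may pass to a sequence $t\to\infty$ along which $R_t\to\rho$ almost everywhere. At almost every $\theta$, the choice $\lambda=2p'(\theta)/\rho(\theta)$ in \eqref{eq:quotient} gives $\liminf G_t\ge p'^2/p$. Fatou's lemma and bounded convergence in \eqref{eq:polar} yield
\begin{equation}\label{eq:lower}
a(\infty)\ge\pi+\frac12\int\Big(\frac{p'^2}p-p\Big)\dd\theta .
\end{equation}
In particular, $\sqrt{p+\delta}$ is bounded in $H^1$ as $\delta\to0$, so $\sqrt p\in H^1\subset C^{1/2}$. If $p(\theta_0)=0$, then $p(\theta)=O(|\theta-\theta_0|)$, which contradicts $\int1/p=2\pi$. Hence $p>0$ and $\log p\in H^1$. It follows that $\varphi\in\Diff^1(\Sc)$ and $\xi=\log p\circ f\in H^1$. By \eqref{eq:action_p}, the right-hand side of \eqref{eq:lower} is $\Isch(\varphi)$.

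\emph{Length.} If $a(\infty)<\infty$, concavity in $\tau=e^{2t}$ gives
\[
0\le a'(t)=2\tau\partial_\tau a\le4\big(a(t)-a(t-\tfrac12\log2)\big)\longrightarrow0 .
\]
We conclude by \eqref{eq:derivative}.
\end{proof}

\subsection{Bonnesen inequality}

\begin{cor}\label{cor:bonnesen}
We have $\Isch(\varphi)\ge\pi(\Lambda(\varphi)-1)^2$. For each $\Lambda\in[1,\infty)$, equality holds for some $\varphi$ with $\Lambda(\varphi)=\Lambda$.
\end{cor}

\begin{proof}
The inequality is $a(\infty)\ge a(t_0)$. For equality, let $\Gamma$ be a geodesic segment of length $\ell=\pi(\Lambda-1)$, and let $\hat P(z)=\max_{x\in\Gamma}P(x,z)$. In the half-plane model with $\Gamma=[i,ie^\ell]$, the visual measure from $iy$ is $2y\,\dd v/(v^2+y^2)$. Its maximum over $\Gamma$ is attained at $y=|v|$ when $1\le|v|\le e^\ell$, and at an endpoint otherwise. This gives $\int\hat P\,\dd\theta=2\ell+2\pi=2\pi\Lambda$. So $\Lambda^{-1}\hat P\,\dd\theta=\varphi_*\dd\theta$ for some $\varphi\in\Diff^1(\Sc)$.

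Let $x\notin\Gamma$ and let $x'$ be the nearest point of $\Gamma$. We have $P(x,z)\le e^{d(x,x')}\hat P(z)$ for all $z$. Equality holds at the endpoint $z$ of the ray from $x'$ through $x$, because the open horoball at $z$ with $x'$ on its boundary misses $\Gamma$. Thus $u_\varphi=\log\Lambda+d(\cdot,\Gamma)$ and $\Lambda(\varphi)=\Lambda$. For $s=t-\log\Lambda\ge0$,
\[
A(t)=2\ell\sinh s+2\pi(\cosh s-1)=2\pi(\cosh t-1)-e^{-t}\ell^2/\pi .
\]
Theorem~\ref{thm:absolute} gives $\Isch(\varphi)=\ell^2/\pi=\pi(\Lambda-1)^2$.
\end{proof}

\section{Truncations in Schwarzian field theory}

\subsection{Asymptotics of area and length}

For a continuous function $\xi$ on $\R$ and $w\in(0,\infty]$, define the parabolic envelopes
\begin{align*}
Q_{\eps,w}(y)&:=\sup_{|v|\le w}\Big[\xi(y+v)-\xi(y)-\frac{v^2}{4\eps^2}\Big],\\
Q^*_{\eps,w}(y)&:=\inf_{|v|\le w}\Big[Q_{\eps,w}(y+v)+\xi(y+v)-\xi(y)+\frac{v^2}{4\eps^2}\Big].
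\end{align*}
They satisfy $0\le Q^*_{\eps,w}\le Q_{\eps,w}$. In this subsection, we fix $0<\eta<1/10$ and take $w=\eps^{4/3-\eta}$.

\begin{lem}\label{lem:parabola}
Let $\varphi\in\Diff^1(\Sc)$ be such that $\xi=\log f'$ is $\beta$-H\"older for all $\beta<1/2$. Then
\[
a(t)=\frac1{2\eps^2}\int Q_{\eps,w}\,\dd y+O(\eps^{-2/3-4\eta}),\qquad
a'(t)=\frac1{\eps^2}\int Q^*_{\eps,w}\,\dd y+O(\eps^{-2/3-4\eta}).
\]
\end{lem}

\begin{proof}
Set
\[
g(y)=t-\xi(y)-r_t(f(y)),\qquad g^*(y)=t-\xi(y)-\log\hat P^\varphi_t(e^{if(y)}).
\]
For large $t$, equality holds in \eqref{eq:polar}. Substituting $\theta=f(y)$ there and in Lemma~\ref{lem:visual}, and using \eqref{eq:derivative}, we get
\begin{equation}\label{eq:g}
a=\frac1{2\eps^2}\int(1-e^{-g})\,\dd y+O(1),\qquad a'=\frac1{\eps^2}\int(1-e^{-g^*})\,\dd y .
\end{equation}
Write $s_v=f(y+v)-f(y)$. Since $q\circ f=\xi$, equations \eqref{eq:hopflax} and \eqref{eq:Phat} become
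\begin{align*}
g(y)&=\max_{|s_v|\le\pi}\big[\xi(y+v)-\xi(y)-E(r_t(f(y)),s_v)\big],\\
g^*(y)&=\min_{|s_v|\le\pi}\big[g(y+v)+\xi(y+v)-\xi(y)+E(r_t(f(y+v)),s_v)\big].
\end{align*}
Choose $\beta$ so close to $1/2$ that $\eps^{2/(2-\beta)}=o(w)$ and $w^\beta\le\eps^{2/3-\eta}$.

A maximizer in the first line has $E\le C|v|^\beta$. By Lemma~\ref{lem:E} it is $o(\eps)$, and in that range $E$ is comparable to $v^2/\eps^2$. So $|v|\le w$, and $0\le g=O(\eps^{2/3-\eta})$. A minimizer in the second line has $E\le g(y)+C|v|^\beta$. In the same way, $v^2/\eps^2=O(\eps^{2/3-\eta}+|v|^\beta)$, and again $|v|\le w$.

Let $|v|\le w$, and let $r$ be $r_t(f(y))$ or $r_t(f(y+v))$. The bounds on $g$ and on the increments of $\xi$ give $e^rs_v=\eps^{-1}v\,(1+O(\eps^{2/3-\eta}))$. As $v^2/\eps^2\le\eps^{2/3-2\eta}$, it follows that
\[
E(r,s_v)=\frac{v^2}{4\eps^2}+O(\eps^{4/3-4\eta}).
\]
Hence $g-Q_{\eps,w}$ and $g^*-Q^*_{\eps,w}$ are $O(\eps^{4/3-4\eta})$. So are $g^2$ and $(g^*)^2$, and the lemma follows from \eqref{eq:g}.
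\end{proof}

Let $\mu$ and $\mu^*$ be the expectations of $Q_{1,\infty}(0)$ and $Q^*_{1,\infty}(0)$ when $\xi=\sqrt\kappa\,W$. Brownian scaling gives $\pi\mu=c_\kappa$.

\begin{lem}\label{lem:LLN}
For $\cM$-almost every $\varphi$, along $\eps=1/n$,
\[
\int Q_{\eps,w}\,\dd y=2\pi\mu\,\eps^{2/3}+O(\eps^{4/3-\eta}),\qquad
\int Q^*_{\eps,w}\,\dd y=2\pi\mu^*\eps^{2/3}+O(\eps^{4/3-\eta}).
\]
\end{lem}

\begin{proof}
The values $Q_{\eps,w}(y)$ and $Q^*_{\eps,w}(y)$ depend only on the increments of $\xi$ in $[y-2w,y+2w]$. The periodic Brownian bridge has stationary increments, and on any interval of length $3\pi/2$ their law is absolutely continuous with respect to that of the increments of $\sqrt\kappa\,W$. It thus suffices to prove the estimates for $\xi=\sqrt\kappa\,W$, with integrals over $[0,\pi]$ and with $\pi$ in place of $2\pi$.

Let $Z$ stand for $Q$ or $Q^*$. By scaling, $Z_{\eps,w}(y)$ has the law of $\eps^{2/3}Z_{1,N}(0)$, where $N=\eps^{-\eta}$. The variable $Y=\sup_v|\xi(v)|/(1+|v|)$ has all moments finite, and $0\le Z_{1,N}(0)\le Y+Y^2$ for every $N\le\infty$. In the infimum defining $Q^*_{1,N}(0)$, only those $v$ with
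\[
v^2/4\le Y+Y^2+Y(1+|v|)
\]
matter. For such $v$, which include $v=0$, only those $v'$ with $v'^2/4\le Y(2+2|v|+|v'|)$ matter in the supremum defining $Q_{1,N}(v)$. So $Z_{1,N}(0)=Z_{1,\infty}(0)$ once $N\ge C(1+Y)$, for an absolute constant $C$. Consequently $\mathbb EZ_{1,N}(0)-\mathbb EZ_{1,\infty}(0)$ decays faster than any power of $\eps$.

Cut $[0,\pi]$ into $O(1/w)$ intervals with lengths in $[4w,8w]$. The integral of $Z_{\eps,w}$ over each has $L^k$ norm $O(w\eps^{2/3})$, for every $k\ge2$. The integrals over the even-numbered intervals are independent, and so are those over the odd-numbered ones. The Marcinkiewicz--Zygmund inequality gives
\[
\Big\|\int_0^\pi\big(Z_{\eps,w}-\mathbb EZ_{\eps,w}\big)\,\dd y\Big\|_{L^k}=O(w^{1/2}\eps^{2/3})=O(\eps^{4/3-\eta/2}).
\]
A deviation larger than $\eps^{4/3-\eta}$ thus has probability $O(n^{-k\eta/2})$. We take $k>2/\eta$ and apply the Borel--Cantelli lemma.
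\end{proof}

The following statement is equivalent to Theorem~\ref{thm:intro_random}.

\begin{thm}\label{thm:random}
For $\cM$-almost every $\varphi$ and every $\delta>0$,
\[
\cA_t(\varphi)=-c_\kappa e^{4t/3}+O(e^{(2/3+\delta)t}),\qquad
\cL_t(\varphi)=-\tfrac13c_\kappa e^{4t/3}+O(e^{(2/3+\delta)t}).
\]
\end{thm}

\begin{proof}
Almost every $\varphi$ satisfies the hypothesis of Lemma~\ref{lem:parabola}. With Lemma~\ref{lem:LLN}, we obtain along $t=\log n$
\[
a(t)=\pi\mu\,e^{4t/3}+O(e^{(2/3+4\eta)t}),\qquad a'(t)=2\pi\mu^*e^{4t/3}+O(e^{(2/3+4\eta)t}).
\]
By Proposition~\ref{prop:monotone}, $a$ and $e^{-2t}a'$ are monotone for large $t$. Between $\log n$ and $\log(n+1)$ the main terms change by a factor $1+O(1/n)$, so both estimates hold for all large $t$. Integrating the second and comparing with the first gives $2\pi\mu^*=\frac43\pi\mu=\frac43c_\kappa$. We conclude from $\cA_t=-a$ and $\cL_t=a-a'$, letting $\eta\to0$ along a sequence.
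\end{proof}

\subsection{Absence of an absolute renormalization}

\begin{prop}\label{prop:nogo}
Let $U\subset\Diff^1(\Sc)$ be a Borel set invariant under post-composition by $\Diff^3(\Sc)$. Suppose that a Borel function $X:U\to\R$ satisfies
\[
X(\psi\circ\varphi)-X(\varphi)=\Delta_\psi(\varphi)\qquad\text{for all }\varphi\in U,\ \psi\in\Diff^3(\Sc).
\]
Then $\cM(U)=0$. In particular, for any $t_n\to\infty$ and $c_n\in\R$, the set where $\cA_{t_n}-c_n$ has a finite limit is $\cM$-null.
\end{prop}

\begin{proof}
The second statement follows from the first and Theorem~\ref{thm:relative}, with $X=\lim(c_n-\cA_{t_n})$. For the first, suppose that $\cM(U)>0$. Lusin's theorem gives a compact set $S\subset U$, with $0<m:=\cM(S)<\infty$, on which $X$ is continuous.

For $k\ge2$, let $\psi_k^\pm$ have the lift $F(\theta)=\theta\pm k^{-2}\sin k\theta$, and write $\Delta^\pm_k=\Delta_{\psi^\pm_k}$. We compute
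\[
T_{\psi_k^\pm}=-\frac{F'''}{F'}+\frac32\Big(\frac{F''}{F'}\Big)^2+\frac{1-F'^2}2
=\pm k\cos k\theta+\frac14-\frac54\cos2k\theta+O(1/k).
\]
By the Riemann--Lebesgue lemma, uniformly on the compact set $S$,
\begin{equation}\label{eq:sum}
\Delta^+_k+\Delta^-_k\longrightarrow\frac12\int p\,\dd\theta=\frac12\int f'^2\,\dd y\ge\pi .
\end{equation}
On the other hand, $\psi^\pm_k\circ\varphi\to\varphi$ in $C^1$, uniformly on $S$. Since $\cM$ is locally finite,
\[
m_k:=\max_\pm\cM\big((\psi_k^\pm\circ S)\setminus S\big)\longrightarrow0 .
\]
Let $S_k^\pm=\{\varphi\in S:\psi^\pm_k\circ\varphi\notin S\}$. By the Cauchy--Schwarz inequality and Theorem~\ref{thm:BLW},
\[
\Big(\int_{S^\pm_k}e^{-(\Delta_k^++\Delta_k^-)/2\kappa}\,\dd\cM\Big)^2
\le\cM(\psi_k^\pm\circ S_k^\pm)\,\cM(\psi_k^\mp\circ S)\le m_k(m+m_k).
\]
The integrand is bounded away from zero by \eqref{eq:sum}, so $\cM(S_k^\pm)\to0$. For large $k$, we can therefore pick $\varphi_k\in S$ such that both $\psi_k^\pm\circ\varphi_k$ lie in $S$. The uniform continuity of $X$ on $S$ gives
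\[
\Delta_k^\pm(\varphi_k)=X(\psi_k^\pm\circ\varphi_k)-X(\varphi_k)\longrightarrow0,
\]
which contradicts \eqref{eq:sum}.
\end{proof}

\end{document}
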